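\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\integers}{\mathbb{Z}}
\DeclareMathOperator{\Min}{Min}

\begin{document}

\title[A short proof of cubical semi-simplicity]{A short proof that isometries of $CAT(0)$ cube complexes are semi-simple}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Haglund's theorem: if no power of an automorphism of a $CAT(0)$ cube complex inverts a hyperplane, then the automorphism fixes a vertex or translates a combinatorial geodesic. The proof is a single induction, whose step takes one median and applies the triangle inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

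The classification of automorphisms of trees goes back to Tits (see \cite[I.6.4]{Serre}): an automorphism that inverts no edge has a fixed vertex or an axis. Haglund extended it to $CAT(0)$ cube complexes, with no assumption on dimension or local finiteness, in order to show that certain groups cannot act properly on a space with walls.

\begin{thm}[{\cite[Theorem 1.4]{Haglund}}]\label{thm:main}
Let $X$ be any $CAT(0)$ cube complex, and let $f$ be an automorphism of $X$ acting stably without inversion. Then $f$ is combinatorially elliptic or combinatorially hyperbolic.
\end{thm}

The hypothesis is that no power of $f$ exchanges the two sides of a hyperplane. The conclusion is that, unless $f$ fixes a vertex, it translates a bi-infinite geodesic of the $1$-skeleton by some amount $\delta>0$ and moves no vertex by less than $\delta$. In this paper we give a simpler proof. Like the original one, it yields an axis through every vertex of minimal displacement.

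Everything reduces to the equality $d(p,f^n(p))=n\,d(p,f(p))$ for such a vertex $p$. This is Lemma 6.1 of \cite{Haglund}. The proof there starts from a minimal counterexample and forms a path out of translates of a geodesic. A second minimization selects a hyperplane crossing this path twice. A subpath is shown to lie in the neighbourhood of that hyperplane, and is reflected across it. This produces a neighbour $q$ of $p$ which also has minimal displacement. A second path is then built from $q$, and a contradiction is reached by following two hyperplanes along the two paths.

A different proof was found by Genevois \cite[Proposition 2.15]{Genevois}, for automorphisms of quasi-median graphs with unbounded orbits. He chooses an orbit whose gated hull has as few orbits of hyperplanes as possible, sorts these hyperplanes into types, and uses the Helly property to construct centres of long pieces of the orbit; the centres lie on an axis. Fioravanti \cite[Corollary D]{Fioravanti} deduces semi-simplicity in median algebras of finite rank from a theory of convex cores. An extension to virtually abelian groups is due to Woodhouse \cite{Woodhouse}.

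Our argument is closest to Haglund's. We owe to him the reduction to the equality above, and the idea of finding an inversion at an edge $pq$ whose two endpoints have minimal displacement. The simplification comes from the choice of $q$: \emph{take one step from $p$ towards the median of $f^{-1}(p)$, $p$ and $f^n(p)$}. Then $f^n(p)$ is closer to $q$ than to $p$ by construction, and one line of computation shows that $f^n(q)$ is closer to $p$ than to $q$. This is already an inversion. The two paths, the second minimization, the hyperplane neighbourhoods and their reflections all disappear.

\bigskip

In Section~\ref{sec:geometry} we recall the two classical facts on which the proof rests: distances count hyperplanes, and medians exist. Neither involves an automorphism.

In Section~\ref{sec:inversion} we fix the terminology and explain how to recognize an inversion from distances.

In Section~\ref{sec:classification} we prove Theorem~\ref{thm:main}. The complete proof consists of Lemmas~\ref{lem:neighbour}, \ref{lem:inversion} and~\ref{lem:main} and Corollary~\ref{cor:axis}.

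In Section~\ref{sec:applications} we recover Haglund's application to distorted cyclic subgroups, and we check that the same induction gives the result of Genevois.

\section{Hyperplanes and medians in $CAT(0)$ cube complexes.}\label{sec:geometry}

Let $X$ be a $CAT(0)$ cube complex, that is, a simply-connected cube complex in which all vertex links are flag. We write $d$ for the graph distance between vertices of the $1$-skeleton, and \emph{geodesic} always refers to this distance. Two vertices $p,q$ with $d(p,q)=1$ are \emph{neighbours}, and $pq$ is the edge between them.

\emph{Parallelism} of edges is the equivalence relation generated by being opposite sides of a square. The \emph{hyperplane dual to} an edge $e$ is the union of the midcubes bisecting the edges parallel to $e$. It is the only hyperplane that meets $e$.

\begin{thm}[{Sageev \cite[Theorems 4.10 and 4.13]{Sageev}}]\label{thm:sageev}
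The complement of a hyperplane of $X$ has two connected components, called its half-spaces. For any vertices $x,y$, exactly $d(x,y)$ hyperplanes separate $x$ from $y$.
\end{thm}

\begin{thm}[{Chepoi \cite[Theorem 6.1]{Chepoi}, Gerasimov \cite{Gerasimov}, Roller \cite{Roller}}]\label{thm:median}
Any three vertices $x_1,x_2,x_3$ of $X$ have a median: a vertex $m$ such that $d(x_i,x_j)=d(x_i,m)+d(m,x_j)$ whenever $i\neq j$.
\end{thm}

Medians are used only through the following standard consequence.

\begin{lem}\label{lem:neighbour}
Let $p,x,y$ be vertices with $d(x,y)<d(x,p)+d(p,y)$. Then $p$ has a neighbour $q$ such that $d(q,x)<d(p,x)$ and $d(q,y)<d(p,y)$.
\end{lem}

\begin{proof}
Let $m$ be a median of $p,x,y$. The hypothesis gives $m\neq p$. Let $q$ be the vertex following $p$ on a geodesic from $p$ to $m$. Then $d(q,x)\le d(q,m)+d(m,x)=d(p,x)-1$, and likewise for $y$.
\end{proof}

\begin{rem}
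Theorem~\ref{thm:median} is only a convenience. One may use instead a fact on which \cite{Haglund} relies: the union of the cubes meeting a hyperplane contains every geodesic between two of its vertices (see \cite[Theorem 4.13]{Sageev}). Indeed, follow a geodesic from $x$ to $p$ and then one from $p$ to $y$. On this non-geodesic path choose two edges dual to the same hyperplane $H$, as close together as possible. The subpath between them is a geodesic containing $p$, so some edge $pq$ is dual to $H$. As $H$ separates $p$ from both $x$ and $y$, the vertex $q$ is as required.
\end{rem}

\section{Translation length and inversions.}\label{sec:inversion}

The terminology is that of \cite{Haglund}.

\begin{defn}[elliptic, hyperbolic]
The \emph{combinatorial translation length} $\delta(f)$ of an automorphism $f$ of $X$ is the least value of the integer $d(p,f(p))$ as $p$ ranges over the vertices. We denote by $\Min(f)$ the nonempty set of vertices where it is attained.

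An \emph{axis} of $f$ is a bi-infinite geodesic along which $f$ translates non-trivially. The automorphism $f$ is \emph{combinatorially elliptic} if $\delta(f)=0$, and \emph{combinatorially hyperbolic} if $\delta(f)>0$ and $f$ has an axis.
\end{defn}

\begin{defn}[inversions]
An automorphism \emph{has an inversion} if it exchanges the two half-spaces of some hyperplane. It acts \emph{stably without inversion} if none of its powers has an inversion.
\end{defn}

\begin{lem}\label{lem:inversion}
Let $g$ be an automorphism of $X$ and let $pq$ be an edge. If $d(q,g(p))<d(p,g(p))$ and $d(p,g(q))<d(q,g(q))$, then $g$ has an inversion.
\end{lem}

\begin{proof}
Let $H$ be the only hyperplane separating $p$ from $q$. By Theorem~\ref{thm:sageev}, any vertex is closer to whichever of $p,q$ lies on its own side of $H$. So $g(p)$ is on the side of $q$, and $g(q)$ is on the side of $p$. The only hyperplane separating $g(p)$ from $g(q)$ is $g(H)$. Hence $g(H)=H$, and $g$ exchanges the two sides.
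\end{proof}

\section{Classification of automorphisms.}\label{sec:classification}

\begin{lem}\label{lem:main}
Let $f$ be an automorphism of $X$ acting stably without inversion, and set $\delta=\delta(f)$. Then $d(p,f^n(p))=n\delta$ for all $p\in\Min(f)$ and all $n\ge 0$.
\end{lem}

\begin{proof}
The inequality $\le$ is the triangle inequality. We prove equality by induction on $n$, for all $p\in\Min(f)$ at once. The cases $n=0,1$ are clear. Suppose that equality holds for some $n\ge1$, but fails for $n+1$ at a vertex $p\in\Min(f)$. Then
\[
d(f^{-1}(p),f^n(p))<(n+1)\delta=d(f^{-1}(p),p)+d(p,f^n(p)).
\]
By Lemma~\ref{lem:neighbour}, $p$ has a neighbour $q$ with $d(q,f^{-1}(p))\le\delta-1$ and
\begin{equation}\label{eq:one}
d(q,f^n(p))<d(p,f^n(p)).
\end{equation}
Applying $f$ to the first of these inequalities gives $d(p,f(q))\le\delta-1$, hence $d(q,f(q))\le\delta$. So $q\in\Min(f)$, and the induction hypothesis applies to $q$:
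\begin{equation}\label{eq:two}
\begin{aligned}
d(p,f^n(q))&\le d(p,f(q))+d(f(q),f^n(q))\\
&\le(\delta-1)+(n-1)\delta\ <\ n\delta\ =\ d(q,f^n(q)).
\end{aligned}
\end{equation}
By \eqref{eq:one}, \eqref{eq:two} and Lemma~\ref{lem:inversion}, $f^n$ has an inversion, a contradiction.
\end{proof}

\begin{cor}\label{cor:axis}
Suppose that $f$ acts stably without inversion and that $\delta=\delta(f)$ is positive. Then every $p\in\Min(f)$ lies on an axis along which $f$ translates by $\delta$.
\end{cor}

\begin{proof}
Choose a geodesic $(p_0,\dots,p_\delta)$ from $p$ to $f(p)$, and extend it to a path $(p_i)_{i\in\integers}$ by the rule $p_{i+\delta}=f(p_i)$. For $k\ge1$ the subpath $(p_{-k\delta},\dots,p_{k\delta})$ has length $2k\delta$. Its endpoints $f^{-k}(p)$ and $f^k(p)$ are at distance $2k\delta$ by Lemma~\ref{lem:main}. So all these subpaths are geodesics, and therefore so is the whole path.
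\end{proof}

If $\delta(f)=0$ then $f$ fixes a vertex. Otherwise Corollary~\ref{cor:axis} provides an axis with translation length $\delta(f)$, and by definition no vertex is moved by less than $\delta(f)$. This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
The complements stated in \cite[Corollaries 5.2 and 6.2]{Haglund} follow for such an $f$ by an argument attributed there to Elsner. For $p\in\Min(f)$, any vertex $v$ and any $k\ge0$, Lemma~\ref{lem:main} gives $|d(v,f^k(v))-k\delta(f)|\le 2d(p,v)$. Hence $d(v,f^k(v))/k\to\delta(f)$. So the translation length along every axis is $\delta(f)$. Moreover $d(v,f^n(v))\ge\lim_k d(v,f^{kn}(v))/k=n\delta(f)$ for $n\ge0$, with equality at $v=p$. Thus $\delta(f^n)=n\delta(f)$.
\end{rem}

\section{Applications.}\label{sec:applications}

\begin{cor}[{\cite[Theorem 1.5]{Haglund}}]
Let $\Gamma$ be a group with a finite generating set $S$, and let $a\in\Gamma$ satisfy $|a^n|_S/n\to0$, where $|\cdot|_S$ is the word length. Whenever $\Gamma$ acts by automorphisms on a $CAT(0)$ cube complex $X$, the element $a$ fixes a point of $X$.
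\end{cor}

\begin{proof}
As in \cite[Lemma 4.2]{Haglund}, we pass to the cubical subdivision $X'$, a $CAT(0)$ cube complex whose vertices are the centres of the cubes of $X$. Orient each edge of $X'$ towards the centre of the larger cube. Opposite sides of a square point the same way, so all the edges dual to a hyperplane point into the same half-space. Since $\Gamma$ preserves the orientation, none of its elements has an inversion in $X'$.

Now apply Lemma~\ref{lem:main} in $X'$ to a vertex $p\in\Min(a)$:
\[
n\,\delta(a)=d(p,a^n(p))\le |a^n|_S\,\max_{s\in S}d(p,s(p)).
\]
Dividing by $n$ and passing to the limit gives $\delta(a)=0$.
\end{proof}

We finish with quasi-median graphs, for which we refer to \cite[Section 2.1]{Genevois}. There a hyperplane cuts the graph into two or more \emph{sectors}, and an \emph{inversion} is an automorphism that preserves a hyperplane and permutes its sectors non-trivially. Distances still count separating hyperplanes \cite[Theorem 2.3]{Genevois}. Medians are replaced by triangles \cite[Proposition 2.7]{Genevois}: for any vertices $x_1,x_2,x_3$ there are vertices $m_1,m_2,m_3$ such that
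\[
d(x_i,x_j)=d(x_i,m_i)+d(m_i,m_j)+d(m_j,x_j)\qquad(i\neq j),
\]
and any hyperplane separating two of the $m_i$ puts the three of them in distinct sectors.

\begin{thm}[{compare \cite[Proposition 2.15]{Genevois}}]
Let $f$ be an automorphism of a quasi-median graph, no power of which is an inversion. Then $f$ fixes a vertex, or has an axis through every vertex of $\Min(f)$.
\end{thm}

\begin{proof}
We adapt the inductive step of Lemma~\ref{lem:main}. Take $m_1,m_2,m_3$ as above for the triple $(p,f^{-1}(p),f^n(p))$. If $m_2=p$ then all the $m_i$ equal $p$, and $p$ lies on a geodesic from $f^{-1}(p)$ to $f^n(p)$, contrary to assumption. So there is a first edge $pq$ on a geodesic from $p$ through $m_1$ to $m_2$. Let $H$ be its hyperplane.

We have $d(q,f^{-1}(p))=\delta-1$, so \eqref{eq:two} holds as before and puts $f^n(q)$ in the sector of $p$. On the other hand $H$ separates $p$ from $m_1$ if $p\ne m_1$, and $m_1$ from $m_3$ if $p=m_1$. In both cases $H$ crosses a geodesic from $p$ to $f^n(p)$, so $f^n(p)$ is not in the sector of $p$. Thus $H$ separates $f^n(p)$ from $f^n(q)$, whence $f^n(H)=H$. As $f^n$ sends the sector of $q$ to that of $p$, it is an inversion, a contradiction. The proof of Corollary~\ref{cor:axis} then applies unchanged.
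\end{proof}

\end{document}
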